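\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\al}{\alpha}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\N}{\operatorname{N}}

\title[Galois modules and orthogonal decomposition]{Irreducible Galois modules and the orthogonal decomposition of the algebraic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
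We give a one-page proof of the theorem of Fili and Miner that the algebraic numbers modulo torsion decompose orthogonally by Galois field and by degree. We also reduce the $L^p$ Lehmer conjecture to their distinguished set of units by a single descent. We do not prove their further assertion that this conjecture is equivalent to a lower bound for their Mahler $p$-norm. We show that the identity on which they base it is false, and we recover part of it.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For a place $v$ of a number field $K$, normalize $\|\cdot\|_v$ to restrict to a standard absolute value on $\bQ$, and put $\lambda_v=[K_v:\bQ_v]/[K:\bQ]$. The \emph{Weil height} and the \emph{logarithmic Mahler measure} of $\al\in K^\times$ are
\[
 h(\al)=\sum_v\lambda_v\log^+\|\al\|_v
 \quad\text{and}\quad
 m(\al)=(\deg\al)\,h(\al).
\]
Lehmer's problem \cite{Lehmer} is to decide whether $m$ has a positive lower bound away from the roots of unity. Dobrowolski \cite{Dob} came within a power of $\log\deg\al$ of such a bound, and Dimitrov \cite{Dim} proved the weaker conjecture of Schinzel and Zassenhaus.

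Allcock and Vaaler \cite{AV} represent the class of $\al$ modulo torsion by the function $f_\al(y)=\log\|\al\|_y$ on the places of $\Qbar$. These functions form a $\bQ$-vector space $\cF\cong\Qbar^\times/\Tor(\Qbar^\times)$. Its inner product and $L^p$ norms can be computed in any number field containing the numbers involved:
\begin{equation}\label{eqn:norms}
 \langle f_\al,f_\beta\rangle=\sum_v\lambda_v\log\|\al\|_v\log\|\beta\|_v,
 \qquad
 \|f_\al\|_p^p=\sum_v\lambda_v\bigl|\log\|\al\|_v\bigr|^p,
\end{equation}
and $\|f_\al\|_\infty=\max_v|\log\|\al\|_v|$. The inner product is positive definite by Kronecker's theorem. The group $G=\Gal(\Qbar/\bQ)$ acts linearly by $\sigma f_\al=f_{\sigma\al}$.

Write $\cK$ for the set of number fields in $\Qbar$ and $\cK^G$ for the set of those Galois over $\bQ$. For $K\in\cK$ and $n\in\bN$, put
\[
 V_K=\operatorname{span}_\bQ\{f_\al:\al\in K^\times\},
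 \qquad
 V^{(n)}=\sum_{[K:\bQ]\leq n}V_K.
\]
Our main purpose is to give a short proof of the decomposition theorem of Fili and Miner \cite[Theorems 1--3]{FM}, which we state as one result.

\begin{thm}\label{thm:main}
There are pairwise orthogonal $G$-stable subspaces $\cF_K^{(n)}\subseteq\cF$, indexed by $K\in\cK^G$ and $n\in\bN$, such that for all $L\in\cK^G$ and $r\in\bN$,
\begin{equation}\label{eqn:main}
 \cF=\bigoplus_{K}\bigoplus_n\cF_K^{(n)},\qquad
 V_L=\bigoplus_{K\subseteq L}\bigoplus_n\cF_K^{(n)},\qquad
 V^{(r)}=\bigoplus_K\bigoplus_{n\leq r}\cF_K^{(n)}.
\end{equation}
Let $T_K,T^{(n)}:\cF\to\cF$ be the coordinate projections onto $\bigoplus_n\cF_K^{(n)}$ and $\bigoplus_K\cF_K^{(n)}$ respectively. These operators commute, they satisfy $T_K(\cF)\subseteq V_K$ and $T^{(n)}(\cF)\subseteq V^{(n)}$, and they give orthogonal decompositions
\[
 \cF=\bigoplus_{K\in\cK^G}T_K(\cF)=\bigoplus_{n=1}^\infty T^{(n)}(\cF).
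\]
\end{thm}

\noindent By \eqref{eqn:main}, the sums $\sum_{K\subseteq L}T_K$ and $\sum_{n\leq r}T^{(n)}$ are the orthogonal projections onto $V_L$ and $V^{(r)}$. This determines the operators recursively, so they are the same as those of \cite{FM}.

The difficulty is that the scalars are rational while the inner product is real, so an orthogonal projection need not preserve $\cF$. For instance, the projection of $f_3$ onto the line through $f_2$ is the irrational multiple $\frac{\log3}{2\log2}f_2$. Fili and Miner pass to the $L^2$ completion, prove commutation relations there, apply M\"obius inversion, and use the $S$-unit theorem to show that the projection onto the closure of $V^{(n)}$ preserves $\cF$. None of these steps is needed here. We break $\cF$ into irreducible representations of $G$ over $\bQ$ and sort them by field and degree. Rationality and commutativity then hold by construction, and orthogonality follows from one short lemma.

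The ingredients are not new. The averaging operators $P_K$ come from \cite{FM}, and their description as finite averages is also used in \cite{FM2}. Our lemma is a variant of the classical orthogonality of isotypic components (see \cite{Serre}). The conjugates of an algebraic number are studied as a rational representation in \cite{BDEPS}.

Fili and Miner apply the decomposition to the \emph{$L^p$ Lehmer conjecture}, for $1\leq p\leq\infty$. With $m_p(\al)=(\deg\al)\|f_\al\|_p$, this is the statement
\begin{equation}\tag{$*_p$}
 \inf\{m_p(\al):\al\in\Qbar^\times\setminus\Tor(\Qbar^\times)\}>0.
\end{equation}
Let $K_f$ be the smallest field $K$ with $f\in V_K$, and let $\delta(f)=[K_f:\bQ]$. An element $f$ is \emph{Lehmer irreducible} if $f=f_\al$ for some $\al\in K_f$. In that case $\bQ(\al)=K_f$, and we write $m_p(f)=\delta(f)\|f\|_p=m_p(\al)$. It is \emph{projection irreducible} if $f\perp V_F$ for every proper subfield $F$ of $K_f$. Denote these two classes by $\cL$ and $\cP$, let $\cU$ be the subspace of classes of units, and set
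\[
 \cA=(\cL\cap\cP\cap\cU)\setminus\{0\}.
\]
The next result is the reduction carried out in \cite[\S3 and \S4.1]{FM}.

\begin{thm}\label{thm:reduction}
For $1\leq p\leq\infty$, statement $(*_p)$ holds if and only if $\inf_{\cA}m_p>0$. Moreover, $(*_p)$ implies $(*_q)$ for $q\geq p$.
\end{thm}

The \emph{Mahler $p$-norm} is $\|f\|_{m,p}=\|Mf\|_p$, where $M=\sum_n nT^{(n)}$. Theorem 4 of \cite{FM} asserts that $(*_p)$ is also equivalent to
\begin{equation}\tag{$**_p$}
 \inf\{\|f\|_{m,p}:f\in\cA\}>0.
\end{equation}
\emph{We do not prove this equivalence.} The argument in \cite{FM} deduces it from Theorem \ref{thm:reduction} and the identity $\|f\|_{m,p}=m_p(f)$ on $\cA$. That identity is false, and no change of norm restores it.

\begin{thm}\label{thm:example}
For every $n\geq5$ there is a $g\in\cA$ such that
\[
 m_p(g)=\frac{n-1}{2}\,\|g\|_{m,p}\quad\text{for all}\quad1\leq p\leq\infty.
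\]
Furthermore, no seminorm $\nu$ on $\cF$ satisfies $a\,m_p\leq\nu\leq b\,m_p$ on $\cA$ with constants $a,b>0$.
\end{thm}

\noindent This does not disprove the equivalence, which concerns only infima. It does leave a gap in its proof, and in that of \cite[Theorem 5]{FM}, which depends on it. (Throughout, \cite{FM} means the arXiv version of November 2009. We have not compared the proofs in the journal version.) We can prove the following parts of the assertion.

\begin{thm}\label{thm:partial}
Let $1\leq p\leq q\leq\infty$.
\begin{enumerate}
 \item $(**_p)$ implies $(**_q)$.
 \item $(**_2)$ implies $(*_2)$.
 \item $(*_p)$ implies a positive lower bound for $\|f\|_{m,p}$ on those $f\in\cA$ which are orthogonal to $V_F$ for every field $F$ of degree less than $\delta(f)$.
\end{enumerate}
\end{thm}

Section \ref{sect:decomp} contains the whole proof of Theorem \ref{thm:main}. Section \ref{sect:descent} proves Theorem \ref{thm:reduction}, and Section \ref{sect:norms} treats the Mahler norms.

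\section{The orthogonal decomposition}\label{sect:decomp}

\subsection{Averages over Galois orbits}
The group $G$ permutes the places of a Galois number field and preserves their local degrees. By \eqref{eqn:norms}, it therefore preserves the inner product and each $L^p$ norm.

For $K\in\cK$, let $H_K=\Gal(\Qbar/K)$, and let $P_Kf$ be the average of the finite orbit $H_Kf$. For $f=f_\al$ this is the average over the conjugates of $\al$ over $K$, so
\begin{equation}\label{eqn:average}
 P_Kf_\al=\frac{1}{[K(\al):K]}\,f_{\N_{K(\al)/K}\al}\in V_K.
\end{equation}
It follows that $V_K$ is exactly the space of vectors fixed by $H_K$. In particular $K_f$ exists: it is the fixed field of the stabilizer of $f$. For $g\in V_K$ and $\sigma\in H_K$ we have $\langle\sigma f,g\rangle=\langle f,\sigma^{-1}g\rangle=\langle f,g\rangle$, whence
\begin{equation}\label{eqn:adjoint}
 \langle P_Kf,g\rangle=\langle f,g\rangle\quad\text{for all}\quad f\in\cF,\ g\in V_K.
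\end{equation}

\subsection{Irreducible subspaces and proof of Theorem \ref{thm:main}}
Call a $\bQ$-subspace of $\cF$ \emph{irreducible} if it is minimal among the nonzero $G$-stable subspaces. The orbit of any $f\in\cF$ spans a finite-dimensional representation of $\Gal(L/\bQ)$ for some $L\in\cK^G$. Maschke's theorem says that a finite-dimensional representation of a finite group over $\bQ$ is a sum of irreducible subrepresentations. Thus \emph{every $G$-stable subspace of $\cF$ is the sum of the irreducible subspaces it contains}.

\begin{lemma}\label{lemma:dichotomy}
Let $V$ be one of the spaces $V_L$ with $L\in\cK^G$, or $V^{(r)}$ with $r\in\bN$. If $A$ is irreducible, then $A\subseteq V$ or $A\perp V$.
\end{lemma}
\begin{proof}
The space $V$ is $G$-stable, so if $A\not\subseteq V$ then $A\cap V=0$. Whenever $V_K\subseteq V$ we then have $P_KA\subseteq A\cap V_K=0$, and so $A\perp V_K$ by \eqref{eqn:adjoint}. These spaces $V_K$ span $V$.
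\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
An irreducible subspace $A$ is spanned by one orbit, so the kernel of the action of $G$ on $A$ is an open normal subgroup. Let $K(A)\in\cK^G$ be its fixed field, and let $n(A)$ be the least $n$ with $A\subseteq V^{(n)}$. Then
\begin{equation}\label{eqn:labels}
 A\subseteq V_L\iff K(A)\subseteq L,
 \qquad
 A\subseteq V^{(r)}\iff n(A)\leq r.
\end{equation}
Define $\cF_K^{(n)}$ to be the sum of all irreducible $A$ with $K(A)=K$ and $n(A)=n$. Each of $\cF$, $V_L$ and $V^{(r)}$ is the sum of its irreducible subspaces, so \eqref{eqn:labels} gives \eqref{eqn:main} with ordinary sums in place of direct sums.

Now let $A,B$ be irreducible with $(K(A),n(A))\neq(K(B),n(B))$. After exchanging them if necessary, either $K(B)\not\subseteq K(A)$ or $n(B)>n(A)$. Accordingly, $V_{K(A)}$ or $V^{(n(A))}$ contains $A$ but not $B$, and Lemma \ref{lemma:dichotomy} gives $B\perp A$. Hence the spaces $\cF_K^{(n)}$ are pairwise orthogonal, and the sums are direct.

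Each $T_K$ and each $T^{(n)}$ acts on every summand as $0$ or $1$, so these operators commute. Their other properties are read off from \eqref{eqn:main}.
\end{proof}

\begin{rmk}
Once $V_K$ is identified with the vectors fixed by $H_K$, the proof uses only that stabilizers are open and that the inner product is invariant. It therefore applies to $E(\overline k)\otimes\bQ$ with the N\'eron--Tate pairing, for an elliptic curve $E$ over a number field $k$. Decompositions in that setting were obtained by Fili \cite{Fili}.
\end{rmk}

\subsection{Commuting families of projections}
Fili and Miner derive their decompositions from an abstract result \cite[Theorem 7]{FM}. We have not used it, but it too has a short proof. One replaces the M\"obius sum by a product, a device familiar from the theory of M\"obius algebras (compare \cite{Greene}).

\begin{prop}
Let $V$ be a $\bQ$-vector space with an inner product, and let $I$ be a locally finite meet-semilattice with a least element. Suppose that $P_i$, $i\in I$, are orthogonal projections onto subspaces $V_i$ which span $V$, and that $P_iP_j=P_{i\wedge j}$. Then the operators
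\[
 T_j=P_j\prod_{i<j}(1-P_i)
\]
are orthogonal projections with $T_j(V)\subseteq V_j$, and $V$ is the orthogonal direct sum of their images.
\end{prop}
\begin{proof}
A finite product of commuting self-adjoint idempotents is a self-adjoint idempotent. Clearly $T_j=P_jT_j$, and $P_iT_j=0$ for $i<j$. If $j\neq k$, then $j\wedge k$ lies strictly below one of $j,k$, so $T_jT_k=P_{j\wedge k}T_jT_k=0$. Finally, expanding the product shows that $f-T_jf\in\sum_{i<j}V_i$ for $f\in V_j$. By induction, $V_j\subseteq\sum_{i\leq j}T_i(V)$, so the images span $V$.
\end{proof}

\section{Descent in the Lehmer problem}\label{sect:descent}

We use the same two estimates as \cite{FM}: field norms do not increase $m_p$, and nonunits have $m_p\geq\log2$. Choosing a number of least degree yields both irreducibility conditions at once, so the study of degrees of radicals in \cite[\S3.1]{FM} is not needed.

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
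For the equivalence, it suffices to show that for every nontorsion $\al$ with $m_p(\al)<\log2$ there is an $f\in\cA$ with $m_p(f)\leq m_p(\al)$. Among the nontorsion $\beta$ with $m_p(\beta)\leq m_p(\al)$, choose one of least degree. Put $K=\bQ(\beta)$ and $f=f_\beta$.

Let $F$ be a proper subfield of $K$. The number $\gamma=\N_{K/F}\beta$ is a product of $[K:F]$ conjugates of $\beta$, so
\[
 m_p(\gamma)\leq[F:\bQ]\,[K:F]\,\|f\|_p=m_p(\beta).
\]
Since $\deg\gamma<\deg\beta$, it must be torsion. Thus $P_Ff=0$ by \eqref{eqn:average}, and $f\perp V_F$ by \eqref{eqn:adjoint}. In particular $f\notin V_F$. Hence $K_f=K$ and $f\in\cL\cap\cP$.

If $\beta$ were not a unit, some finite place $v$ of $K$ would satisfy $|\log\|\beta\|_v|\geq(\log2)/[K_v:\bQ_v]$. As $\lambda_v\leq1$, this would give
\[
 m_p(\beta)\geq[K:\bQ]\,\lambda_v\bigl|\log\|\beta\|_v\bigr|\geq\log2,
\]
a contradiction. So $f\in\cA$.

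Elements of $\cU$ are supported on the archimedean places, whose weights sum to $1$. Hence $\|f\|_p\leq\|f\|_q$ for $f\in\cU$ and $p\leq q$, which gives the last assertion.
\end{proof}

\section{The Mahler norms}\label{sect:norms}

By construction, $M$ acts on each irreducible subspace $A$ as the scalar $n(A)$. The degree $\delta$, however, need not be constant on $A\setminus\{0\}$.

\subsection{Products of two conjugates and proof of Theorem \ref{thm:example}}
Fix $n\geq5$. The polynomial $x^n-x-1$ has Galois group $S_n$ over $\bQ$ \cite{Osada}. Its roots $\theta_1,\dots,\theta_n$ are units with product $\pm1$. They are not torsion, since one of them is real and greater than $1$. Put $f_i=f_{\theta_i}$, and let $A$ be the span of the $f_i$. Then $A$ is a nonzero quotient of the irreducible representation $\bQ^n/\bQ(1,\dots,1)$ of $S_n$. So $A$ is irreducible of dimension $n-1$, it has no nonzero $G$-fixed vector, and every relation among the $f_i$ is a multiple of $\sum f_i=0$.

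We claim that $n(A)=n$. Certainly $A\subseteq V^{(n)}$. If $[K:\bQ]<n$, a vector of $A\cap V_K$ has at most $n-1$ conjugates. Their sum is $G$-fixed and hence zero, so they span a $G$-stable subspace of dimension at most $n-2$, which must vanish. Thus $P_KA=0$ for all such $K$, and $A\perp V^{(n-1)}$ by \eqref{eqn:adjoint}. This proves the claim.

Let $g=f_1+f_2$. Its stabilizer in $S_n$ is $S_2\times S_{n-2}$, a maximal subgroup because $n\geq5$. Therefore $K_g$ has degree $\binom n2$, contains the unit $\theta_1\theta_2$, and has no proper subfield other than $\bQ$. Since $A\perp V_\bQ$, we conclude that $g\in\cA$. Now
\[
 \|g\|_{m,p}=n\|g\|_p\quad\text{while}\quad m_p(g)=\binom n2\|g\|_p,
\]
which is the first assertion.

The same reasoning with the maximal subgroup $S_{n-1}$ shows that $f_i\in\cA$ and $\delta(f_i)=n$. The identity $2f_1=(f_1+f_2)+(f_1+f_3)-(f_2+f_3)$ gives $2\|f_1\|_p\leq3\|g\|_p$. A seminorm $\nu$ as in the theorem would thus satisfy
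\[
 a\,\frac{n-1}{3}\,m_p(f_1)\leq a\,m_p(g)\leq\nu(g)\leq\nu(f_1)+\nu(f_2)\leq2b\,m_p(f_1),
\]
which is impossible for large $n$.\qed

\begin{rmk}
The argument in \cite[\S4.1]{FM} assumes that the fields of smaller degree which contribute to $f$ can be taken inside $K_f$. In our example $g\in V_{\bQ(\theta_1)}+V_{\bQ(\theta_2)}$, and neither field lies in $K_g$.
\end{rmk}

\subsection{Comparison of norms and proof of Theorem \ref{thm:partial}}
The space $\cU$ is $G$-stable, hence a sum of irreducible subspaces, and so $M\cU\subseteq\cU$. Thus $\|Mf\|_p\leq\|Mf\|_q$ for $f\in\cU$, which proves (1).

Every $f$ lies in $V^{(\delta(f))}$, so Theorem \ref{thm:main} gives the estimate of \cite[\S4.4]{FM}:
\[
 \|f\|_{m,2}^2=\sum_{n\leq\delta(f)}n^2\|T^{(n)}f\|_2^2\leq\delta(f)^2\|f\|_2^2.
\]
Hence $\|f\|_{m,2}\leq m_2(f)$ on $\cA$, and (2) follows from Theorem \ref{thm:reduction}.

Finally, an element $f$ as in (3) is orthogonal to $V^{(n)}$ for all $n<\delta(f)$. So $f=T^{(\delta(f))}f$ and $\|f\|_{m,p}=m_p(f)$, which proves (3).\qed

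\end{document}
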